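# Rigid classes and the θ-center of 1-cyclotomic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and let $(G,\theta)$ be a 1-cyclotomically oriented pro-$p$ group, with $\theta(G)\subseteq 1+4\mathbb Z_2$ if $p=2$. A non-zero class $t\in H^1(G,\mathbb F_p)$ is rigid if the only degree-one classes annihilating it are its multiples. We prove that, unless $G$ is $\theta$-abelian, $t$ is rigid if, and only if, it is non-trivial on the $\theta$-center of $G$. Thus the Galois-theoretic form of the rigid element theorem, classically proved by constructing a valuation, follows from Kummer theory alone. Neither finite generation nor the Bloch–Kato property is assumed. As consequences we answer a question of C. Quadrelli and Th. Weigel on the converse of A. Wadsworth's theorem, and we show that the $\theta$-center of a Sylow subgroup of a 1-cyclotomic profinite group is normal modulo a pro-$p'$ subgroup.

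## 1. Introduction

Let $G$ be a profinite group and $\theta\colon G\to\mathbb Z_p^\times$ a continuous homomorphism. Write $\mathbb Z_p(1)$ for $\mathbb Z_p$ with $G$ acting through $\theta$. Following [13], the pair $(G,\theta)$ is *1-cyclotomic* if
$$H^1(U,\mathbb Z_p(1)/p^n)\longrightarrow H^1(U,\mathbb Z_p(1)/p)$$
is surjective for all open subgroups $U$ and all $n\geq1$. This is the part of Kummer theory that makes sense without a field (cf. [4], [10]). The *$\theta$-center* of an oriented pro-$p$ group is
$$\mathrm Z_\theta(G)=\{\,z\in\ker(\theta)\mid gzg^{-1}=z^{\theta(g)}\text{ for all }g\in G\,\},$$
and $G$ is *$\theta$-abelian* if $\ker(\theta)$ equals $\mathrm Z_\theta(G)$ and is torsion free. Most of our statements carry the usual hypothesis
$$\theta(G)\subseteq1+4\mathbb Z_2\quad\text{if }p=2.\tag{$*$}$$

For a pro-$p$ group $G$ and $t\in H^1(G,\mathbb F_p)$ put
$$\operatorname{ann}(t)=\{\,y\in H^1(G,\mathbb F_p)\mid t\cup y=0\,\}.$$
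We call $t\neq0$ *rigid* if $\operatorname{ann}(t)=\mathbb F_pt$.

For the maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity, rigid classes come from valuations. This was established by R. Ware [17], J.K. Arason, R. Elman and B. Jacob [1], and Y.S. Hwang and B. Jacob [7]. The inertia groups of these valuations account for the abelian normal subgroups (cf. [6]). The same method underlies the local theory of birational anabelian geometry (cf. [3], [5], [15]), and P. Pstrągowski's recent proof of the elementary type conjecture [11] also constructs valuations.

These constructions use the addition of the field, which an abstract oriented group does not have. Our main result shows that the conclusion about the group does not depend on it.

**Theorem 1.1.** *Let $(G,\theta)$ be a 1-cyclotomic pro-$p$ group satisfying $(*)$.*

(a) *The non-rigid classes, together with $0$, form a subspace of $H^1(G,\mathbb F_p)$.*

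(b) *If $G$ is $\theta$-abelian, every non-zero class is rigid. Otherwise, a class is rigid if, and only if, its restriction to $\mathrm Z_\theta(G)$ is non-zero.*

In particular, centrality can be detected in a quotient of class two. Let $\Phi(G)$ be the Frattini subgroup and $G_{(3)}$ the third term of the Zassenhaus filtration.

**Corollary 1.2.** *Let $(G,\theta)$ be as in Theorem 1.1 and not $\theta$-abelian. Then $\mathrm Z_\theta(G)$ and the center of $G/G_{(3)}$ have the same image in $G/\Phi(G)$.*

Generalizing a theorem of Wadsworth [16], Quadrelli and Weigel computed the cohomology of a semi-direct product $Z\rtimes C$, where $C$ acts through $\theta$ on a free abelian pro-$p$ group $Z$. It is the tensor product of $H^\bullet(C,\mathbb F_p)$ with an exterior algebra [13, Thm. 3.13]. They asked whether the converse holds for cyclotomically oriented Bloch–Kato pro-$p$ groups [13, Question 7.13]. We give a complete answer, assuming only 1-cyclotomicity.

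**Theorem 1.3.** *Let $(G,\theta)$ be a 1-cyclotomic pro-$p$ group, $C$ a closed subgroup, and $V\neq0$ a subspace of $H^1(G,\mathbb F_p)$. Suppose that*
$$H^\bullet(G,\mathbb F_p)=\mathbf A\otimes\Lambda_\bullet(V),$$
*where $\mathbf A$ is a graded subalgebra restricting isomorphically onto $H^\bullet(C,\mathbb F_p)$, and $V$ restricts to zero on $C$. The following are equivalent:*

(i) *$G=Z\rtimes C$ for an isolated closed subgroup $Z\subseteq\mathrm Z_\theta(G)$ with $Z/Z^p\simeq V^*$;*

(ii) *$\theta(C)=\theta(G)$.*

*Both conditions hold whenever $G$ is neither procyclic nor $\theta$-abelian.*

Here a normal subgroup is isolated if the quotient is torsion free. The exception cannot be dropped, as $G=\mathbb Z_p$, $C=\{1\}$ and $\theta\neq\mathbf 1$ show.

For fields, J. Koenigsmann showed that a valuation detected on a Sylow subgroup of the absolute Galois group descends to the base field [8]. This too has a group-theoretic counterpart. Let $O_{p'}(G)$ be the largest closed normal pro-$p'$ subgroup of $G$.

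**Theorem 1.4.** *Let $(G,\theta)$ be a 1-cyclotomic profinite group satisfying $(*)$, and let $P$ be a Sylow pro-$p$ subgroup. Then $\mathrm Z_\theta(P)\,O_{p'}(G)$ is normal in $G$. If $P$ is not procyclic, the following are equivalent:*

(i) *some open subgroup of $P$ has a rigid class;*

(ii) *$\mathrm Z_\theta(P)\neq\{1\}$;*

(iii) *$G/O_{p'}(G)$ has a non-trivial closed abelian normal pro-$p$ subgroup.*

The closest earlier results for abstract oriented groups describe an abelian normal subgroup once it is given (cf. [13, Thm. 7.7] and [12]). The new point here is to produce such a subgroup from a single cohomology class. For maximal pro-$p$ Galois groups this gives a valuation-free proof of known statements. We do not settle the Smoothness Conjecture of C. De Clercq and M. Florence [4], and we do not use it.

The paper is arranged as follows. In §2 we develop Kummer theory for subgroups of index $p$. In §3 we prove Theorem 1.1(a), by an eigenspace decomposition over $\mathbb Z_p[\zeta_p]$ and a summation over $\mathbb F_p^2$. In §4 we identify the $\theta$-center with the kernel of an action, and prove Theorem 1.1(b) and Corollary 1.2. Theorems 1.3 and 1.4 are proved in §5.

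## 2. Kummer theory for 1-cyclotomic groups

Subgroups are closed, and $\langle\,\cdot\,\rangle$ denotes either the closed subgroup generated or the $\mathbb F_p$-span. Throughout §§2–4, $(G,\theta)$ is a 1-cyclotomic profinite group satisfying $(*)$. Every closed subgroup is again 1-cyclotomic, by passage to the direct limit. If $G$ is pro-$p$, then $\theta(G)$ is torsion free, and hence so is $G$ (cf. [13, Prop. 6.1]).

### 2.1. The modules $L(U)$

For a subgroup $U$ put
$$L(U)=H^1_{\rm cts}(U,\mathbb Z_p(1)),\qquad L_{\mathbb Q}(U)=L(U)\otimes\mathbb Q .$$
The module $H^2_{\rm cts}(U,\mathbb Z_p(1))$ is torsion free [13, Prop. 2.1], so $L(U)/p^n=H^1(U,\mathbb Z_p(1)/p^n)$. Moreover, $L(U)$ is the inverse limit of these groups [14, §2]. It is therefore $p$-adically complete and separated. If $U$ is pro-$p$, we write
$$H(U)=H^1(U,\mathbb F_p)=L(U)/p.$$

Let $W$ be open and normal in $U$. Then $U/W$ acts on $L(W)$ by $(g\cdot f)(x)=\theta(g)f(g^{-1}xg)$, and restriction identifies $L_{\mathbb Q}(U)$ with the invariants of $L_{\mathbb Q}(W)$.

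**Fact 2.1.** *A cocycle $f\colon U\to\mathbb Z_p(1)$ has torsion class if, and only if, it vanishes on $U\cap\ker(\theta)$.*

*Proof.* Coboundaries vanish on $U\cap\ker(\theta)$, which gives one implication. Conversely, suppose that $f$ factors through the abelian group $\theta(U)$. If this group is trivial, then $f=0$. Otherwise choose $\gamma\in U$ with $\theta(\gamma)\neq1$. From $f(\gamma x)=f(x\gamma)$ one gets $(\theta(\gamma)-1)f(x)=(\theta(x)-1)f(\gamma)$. So $(\theta(\gamma)-1)f$ is a coboundary. ∎

### 2.2. Subgroups of index $p$

Let $U$ be pro-$p$, let $0\ne\chi\in H(U)$, and put $E=\ker(\chi)$. Choose a cocycle $f\colon U\to\mathbb Z_p(1)$ lifting $\chi$. Its values on $E$ are divisible by $p$. We denote the class of $p^{-1}f|_E$ by $\chi^\flat\in L(E)$, and use the same symbol for its image in $H(E)$. It plays the role of a $p$-th root.

The following lemma collects standard consequences of formal Hilbert 90 (cf. [10]). We include a proof.

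**Lemma 2.2.** *Let $\sigma\in U$ satisfy $\chi(\sigma)=1$, and put $N=1+\sigma+\dots+\sigma^{p-1}$.*

(a) *Restriction $L(U)\to L(E)$ is injective, and on $L(E)$ one has $\ker(N)=\ker(\operatorname{cor})=(\sigma-1)L(E)$.*

(b) *$\operatorname{cor}(\chi^\flat)\equiv\chi \pmod p$.*

(c) *For $w\in L(E)$, the element $(\sigma-1)w$ is torsion if, and only if, $w\in\operatorname{res}L(U)+\mathbb Z_p\chi^\flat$.*

(d) *$\operatorname{cor}H(E)=\operatorname{ann}(\chi)$. In particular, $\chi\cup\chi=0$.*

*Proof.* Put $R=\mathbb Z_p[U/E]\otimes\mathbb Z_p(1)$. Let $J\subseteq R$ be the augmentation ideal, twisted by $\mathbb Z_p(1)$. Multiplication in the group ring and the augmentation give exact sequences
$$0\to\mathbb Z_p(1)\xrightarrow{N}R\xrightarrow{\sigma-1}J\to0,\qquad 0\to J\to R\to\mathbb Z_p(1)\to0.\tag{2.1}$$
Under Shapiro's lemma they induce restriction and corestriction, respectively.

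Let $\zeta$ be a primitive $p$-th root of unity and put $\pi=\zeta-1$. The module $J$ is free of rank one over $\mathbb Z_p[\zeta]$, and $g\in U$ acts on it by $\theta(g)\zeta^{\chi(g)}$. The element $\theta(\sigma)\zeta-1$ is a uniformizer; for $p=2$ this uses $(*)$. Hence $H^0(U,J)=0$, and $H^0(U,J/p^n)$ has order $p$ for all $n\ge1$. It follows that the torsion subgroup of $H^1_{\rm cts}(U,J)$ has order $p$.

(a) Restriction is injective on the torsion free module $H^2_{\rm cts}(U,\mathbb Z_p(1))$. So the first sequence in (2.1) yields an exact sequence
$$0\to L(U)\to L(E)\to H^1_{\rm cts}(U,J)\to0.\tag{2.2}$$
The second sequence then gives $\ker(\operatorname{cor})=(\sigma-1)L(E)$. Finally, $N=\operatorname{res}\circ\operatorname{cor}$.

(b) The transfer of an element $g\in U\smallsetminus E$ is $g^p$, and
$$p^{-1}f(g^p)=p^{-1}\bigl(1+\theta(g)+\dots+\theta(g)^{p-1}\bigr)f(g)\equiv\chi(g)\pmod p.$$
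Such elements generate $U$.

(c) The element $(\sigma-1)w$ is torsion precisely when the image of $w$ in $H^1_{\rm cts}(U,J)$ is torsion. By (2.2), these $w$ form a module containing $\operatorname{res}L(U)$ with index $p$. This module contains $\chi^\flat$, and $\chi^\flat\notin\operatorname{res}L(U)$ by (b).

(d) One inclusion is the projection formula. For the other, let $w\in L(U)$ lift a class $y\in\operatorname{ann}(\chi)$. Let $\partial w\in H^2_{\rm cts}(U,J)$ be its image under the connecting map of the second sequence. It is torsion, since $pw=\operatorname{cor}\operatorname{res}w$, and its reduction modulo $\pi$ is $\pm\chi\cup y=0$. So $\partial w=\pi\eta$ for a torsion element $\eta$.

Multiplication by $\pi$ on $J$ factors through $R$, and $H^2_{\rm cts}(U,R)=H^2_{\rm cts}(E,\mathbb Z_p(1))$ is torsion free. Therefore $\pi\eta=0$, and $w$ is a corestriction. ∎

## 3. Rigid classes

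In this section $U$ is a pro-$p$ subgroup of $G$.

### 3.1. Criteria for rigidity

**Proposition 3.1.** *Let $0\neq t\in H(U)$ and $E=\ker(t)$. The following are equivalent:*

(i) *$t$ is rigid;*

(ii) *$L(E)=\operatorname{res}L(U)+\mathbb Z_pt^\flat$;*

(iii) *$U$ acts trivially on $L_{\mathbb Q}(E)$.*

*Proof.* Lemma 2.2(c) gives (ii)⇔(iii), and Lemma 2.2(b),(d) give (ii)⇒(i).

Assume (i), and let $L'$ be the right-hand side of (ii). It is stable under $U$. For $w\in L(E)$, Lemma 2.2(b),(d) give $i\in\mathbb Z_p$ and $a\in L(U)$ with
$$\operatorname{cor}(w-it^\flat)=pa=\operatorname{cor}\operatorname{res}a.$$
By Lemma 2.2(a), $L(E)=L'+(\sigma-1)L(E)$, where $t(\sigma)=1$. Since $(\sigma-1)^p\in p\,\mathbb Z[U/E]$, it follows that $L(E)=L'+pL(E)$. As $L(U)\oplus\mathbb Z_p$ is complete and $L(E)$ is separated, $L(E)=L'$. ∎

**Corollary 3.2.** *Let $t\in H(U)$.*

(a) *If $t$ restricts to a rigid class on an open subgroup $U'$, then $t$ is rigid.*

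(b) *If $t,c\in H(U)$ are linearly independent and $t+\lambda c$ is rigid for all $\lambda\in\mathbb F_p$, then $t$ restricts to a rigid class on $\ker(c)$.*

(c) *If $t$ is rigid and $E=\ker(t)$, then every class in $H(E)\smallsetminus\operatorname{res}H(U)$ is rigid.*

*Proof.* (a) Put $E=\ker(t)$. Then $U=U'E$, and $L_{\mathbb Q}(E)$ embeds $U'$-equivariantly in $L_{\mathbb Q}(E\cap U')$. Apply Proposition 3.1(iii).

(b) Put $W=\ker(t)\cap\ker(c)$. A representation of $U/W\simeq(\mathbb Z/p)^2$ in characteristic zero is the sum of the fixed spaces of the subgroups of order $p$. Hence
$$L_{\mathbb Q}(W)=L_{\mathbb Q}(\ker c)+\sum_{\lambda}L_{\mathbb Q}(\ker(t+\lambda c)).$$
Every term of the last sum equals $L_{\mathbb Q}(U)$. So $\ker(c)$ acts trivially on $L_{\mathbb Q}(W)$.

(c) By Proposition 3.1(ii), we may take the class to be $u=t^\flat+\operatorname{res}h$. Modulo $\langle u\rangle$, an element of $\operatorname{ann}(u)$ has the form $\operatorname{res}y$. Then $t\cup y=\operatorname{cor}(u\cup\operatorname{res}y)=0$. So $y\in\langle t\rangle$, and $\operatorname{res}y=0$. ∎

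### 3.2. Bicyclic quotients

The next proposition is the key step. Its proof is an elementary instance of the reasoning behind A. Weiss' theorem on permutation modules (cf. [9], [18]).

**Proposition 3.3.** *Let $t\in H(U)$ be rigid and let $a\in H(U)\smallsetminus\langle t\rangle$. Then*
$$\{\,b\in H(U)\mid a\cup b\in t\cup H(U)\,\}=\langle t\rangle+\sum_{\lambda\in\mathbb F_p}\operatorname{ann}(a-\lambda t).$$

*Proof.* The inclusion $\supseteq$ is clear. Put
$$E=\ker(t),\qquad E_\lambda=\ker(a-\lambda t),\qquad W=\ker(t)\cap\ker(a).$$
Let $\sigma,\tau$ be the basis of $U/W$ dual to $t,a$. Then $\tau$ generates $E/W$, and $\sigma\tau^\lambda$ generates $E_\lambda/W$. Write $L=L(W)$ and $N=1+\tau+\dots+\tau^{p-1}$.

*Step 1: $N(\sigma-1)L=0$ and $(\sigma-1)L\subseteq(\tau-1)L$.* Let $w\in L$. By Proposition 3.1,
$$\operatorname{cor}_W^E(w)=it^\flat+\operatorname{res}h$$
with $i\in\mathbb Z_p$ and $h\in L(U)$. The reduction of this element annihilates $a|_E$, which is a non-zero element of $\operatorname{res}H(U)$.

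If $i$ were a unit, this reduction would lie outside $\operatorname{res}H(U)$. It would then be rigid by Corollary 3.2(c), a contradiction. So $p$ divides $i$, and $\operatorname{cor}_W^E(w)\in\operatorname{res}L(U)$. Hence $\sigma$ fixes $Nw$. The inclusion now follows from Lemma 2.2(a).

*Step 2: diagonalization.* Let $L_0$ be the set of $w\in L$ for which $(\tau-1)w$ is torsion. The quotient $M=L/L_0$ is torsion free and is killed by $N$. It is thus a torsion free $\mathbb Z_p[\zeta]$-module, with $\tau$ acting as $\zeta$. By Step 1, the operators
$$\delta_\lambda=\frac{\sigma-\zeta^{-\lambda}}{\zeta-1},\qquad\lambda\in\mathbb F_p,$$
are commuting endomorphisms of $M$. Their product is zero, because $\sigma^p=1$. Their pairwise differences are units of $\mathbb Z_p[\zeta]$. Therefore
$$M=\bigoplus_\lambda\ker(\delta_\lambda).$$

*Step 3: generators of $L$.* Suppose that $w\in L$ maps into $\ker(\delta_\lambda)$, and put $v=(\sigma\tau^\lambda-1)w$. Then $v\in L_0$, so $Nv\equiv pv$ modulo torsion. But $Nv=0$ by Step 1. Thus $v$ is torsion.

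Apply Lemma 2.2(c) to $W\subset E_\lambda$. It gives $w\in\operatorname{res}L(E_\lambda)+\mathbb Z_p\,t^\flat|_W$. Together with Step 2, this yields
$$L=\mathbb Z_p\,t^\flat|_W+\sum_\lambda\operatorname{res}L(E_\lambda).\tag{3.1}$$

*Step 4: conclusion.* Suppose that $a\cup b\in t\cup H(U)$. Then $b|_E$ annihilates $a|_E$, so $b|_E\in\operatorname{cor}^E_WH(W)$ by Lemma 2.2(d). The corestriction of $t^\flat|_W$ is zero modulo $p$.

Since $EE_\lambda=U$, (3.1) and the double coset formula give classes $u_\lambda\in H(E_\lambda)$ with
$$b|_E=\sum_\lambda\bigl(\operatorname{cor}_{E_\lambda}^Uu_\lambda\bigr)\big|_E .$$
So $b-\sum_\lambda\operatorname{cor}(u_\lambda)\in\langle t\rangle$. Finally, $\operatorname{cor}(u_\lambda)\in\operatorname{ann}(a-\lambda t)$. ∎

### 3.3. The subspace of non-rigid classes

Fix a rigid class $t$, and a complement $H_0$ of $\langle t\rangle$ in $H=H(U)$. Write $a\perp b$ if $a\cup b\in t\cup H$, and let $a^\perp$ be the space of all such $b$. If $a\perp b$, rigidity gives a unique $[a,b]\in H_0$ with
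$$a\cup b=t\cup[a,b].$$
This bracket is alternating and bilinear wherever it is defined. Put $D_a=[a,\,\cdot\,]$.

Let $a\notin\langle t\rangle$. Modulo $\langle t\rangle$ one has $D_at\equiv-a$, and $D_ay\equiv\lambda y$ for $y\in\operatorname{ann}(a-\lambda t)$. By Proposition 3.3,
$$D_a(a^\perp)\subseteq a^\perp,\qquad\text{and}\qquad D_a^p=D_a\ \text{ on }a^\perp/\langle t,a\rangle.\tag{3.2}$$
If $a\in\langle t\rangle$, then $a^\perp=H$. So $a\perp b$ always implies $[a,b]\in a^\perp\cap b^\perp$.

**Lemma 3.4.** *If $a\notin\langle t\rangle$ and $a\perp b$, then $D_a^kb\in a^\perp\cap b^\perp$ for all $k\geq0$.*

*Proof.* Write $b\equiv\sum_\lambda y_\lambda$ modulo $\langle t\rangle$, with $y_\lambda\in\operatorname{ann}(a-\lambda t)$. Let $\lambda\neq\mu$. The element $[a,y_\lambda+y_\mu]\equiv\lambda y_\lambda+\mu y_\mu$ lies in $(y_\lambda+y_\mu)^\perp$. This says that $(\lambda-\mu)\,y_\lambda\cup y_\mu\in t\cup H$.

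Hence any two elements of the span of $t$, $a$ and the $y_\lambda$ are related by $\perp$. This span contains $b$ and is stable under $D_a$. ∎

**Lemma 3.5.** *If $a\perp b$ and $t,a,b$ are linearly independent, then $[a,b]\in\langle t,a,b\rangle$.*

*Proof.* Put $z=[a,b]$ and $Y=a^\perp\cap b^\perp$. For $(\alpha,\beta)\in\mathbb F_p^2\smallsetminus\{0\}$ put $c=\alpha a+\beta b$. Complete $c$ to a basis $c,c'$ of $\langle a,b\rangle$ of determinant $1$, so that $z=D_cc'$. By Lemma 3.4,
$$P_k(\alpha,\beta):=D_c^kz\in c^\perp\cap c'^\perp=Y\qquad\text{for all }k\ge0 .$$

We claim that, for $k\leq p-1$, the function $P_k$ is given by a homogeneous polynomial of degree $k$ with coefficients in $Y$. This is clear for $k=0$. Suppose it holds for some $k<p-1$. Then $D_a$ and $D_b$ can be applied to the coefficients, and
$$P_{k+1}=\alpha D_aP_k+\beta D_bP_k$$
is homogeneous of degree $k+1\leq p-1$. Its $p$ values $P_{k+1}(1,\beta)$ lie in $Y$. By interpolation, so do its coefficients.

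Each monomial of degree $p-1$ in $\alpha,\beta$ vanishes at the origin and has sum zero over $\mathbb F_p^2$. Hence
$$\sum_{(\alpha,\beta)\neq0}P_{p-1}(\alpha,\beta)=0.$$
On the other hand, (3.2) gives $P_{p-1}(\alpha,\beta)=D_c^pc'\equiv z$ modulo $\langle t,a,b\rangle$. So $(p^2-1)z\in\langle t,a,b\rangle$. ∎

*Proof of Theorem 1.1(a).* The non-rigid classes are stable under multiplication by non-zero scalars. It therefore suffices to exclude non-zero, non-rigid classes $a,a'$ for which $t=a-a'$ is rigid.

In that situation $a\notin\langle t\rangle$, so $t\cup a\neq0$. Choose
$$y\in\operatorname{ann}(a)\smallsetminus\langle a\rangle,\qquad y'\in\operatorname{ann}(a-t)\smallsetminus\langle a-t\rangle.$$
Neither lies in $\langle t,a\rangle$, since $t\cup a\neq0$. Thus $D_a$ has both eigenvalues $0$ and $1$ on $a^\perp/\langle t,a\rangle$. But by Lemma 3.5 every non-zero vector of this space is an eigenvector, so $D_a$ is a scalar. This is a contradiction. ∎

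For Witt rings, the corresponding statement is that the basic elements form a group (cf. [2]).

## 4. The θ-center

### 4.1. Abelian normal subgroups

Abelian normal subgroups of 1-cyclotomic pro-$p$ groups were studied by Quadrelli in [12]. We give a short proof of the statement we need.

**Lemma 4.1.** *Let $G$ be pro-$p$, $g\in G$ and $h\in\ker(\theta)$. If $h$ commutes with $ghg^{-1}$, then $ghg^{-1}=h^{\theta(g)}$. In particular, every abelian normal subgroup of $G$ contained in $\ker(\theta)$ lies in $\mathrm Z_\theta(G)$.*

*Proof.* Put $u=ghg^{-1}h^{-\theta(g)}$ and $S_k=\langle g,h^{p^k},u\rangle$. A cocycle $f\colon S_k\to\mathbb Z_p(1)$ satisfies $f(gxg^{-1})=\theta(g)f(x)$ for $x\in S_k\cap\ker(\theta)$. Taking $x=h^{p^k}$ gives $p^kf(u)=0$, so $f(u)=0$.

Every class in $H(S_k)$ lifts to such a cocycle. Hence $u\in\Phi(S_k)$, and so $u\in\langle g,h^{p^k}\rangle$. As $k$ is arbitrary, $u=g^n$ for some $n\in\mathbb Z_p$.

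Suppose that $u\neq1$. Then $n\neq0$ and $\theta(g)=1$. Every homomorphism $\langle g,h\rangle\to\mathbb Z_p$ kills the commutator $u$, and hence kills $g$. Thus $g\in\Phi(\langle g,h\rangle)$. So $\langle g,h\rangle$ is procyclic and $u=1$, a contradiction. ∎

### 4.2. The kernel of the rational action

Let $\widetilde K(G)$ be the set of elements of $G$ acting trivially on $L_{\mathbb Q}(W)$ for every open normal subgroup $W$. Put $K(G)=\widetilde K(G)\cap\ker(\theta)$. Both are closed normal subgroups. As restriction to open subgroups is injective on $L_{\mathbb Q}$, it suffices to test arbitrarily small $W$.

**Proposition 4.2.** *Let $P$ be a Sylow pro-$p$ subgroup of $G$. Then*
$$K(G)=\mathrm Z_\theta(P)\,O_{p'}(K(G)).$$
*In particular, $K(G)=\mathrm Z_\theta(G)$ if $G$ is pro-$p$.*

*Proof.* Let $s\in\mathrm Z_\theta(P)$, and let $W$ be open and normal in $G$. Since $s$ centralizes $P\cap\ker(\theta)$, it acts trivially on $L_{\mathbb Q}(W\cap P)$, by Fact 2.1. The group $W\cap P$ is a Sylow subgroup of $W$, so $L(W)$ embeds in $L(W\cap P)$. Hence $s\in K(G)$.

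Next let $1\neq x\in P\cap K(G)$. We construct a homomorphism $K(G)\to\mathbb Z_p$ which does not kill $x$. Choose an open normal subgroup $W$ with $x\notin W$ and $\theta(W)\subseteq1+p\mathbb Z_p$. Lifting a character of $\langle x\rangle W/W$ of order $p$ gives a cocycle $f\colon\langle x\rangle W\to\mathbb Z_p(1)$ with $f(x)\neq0$.

Let $F$ be a cocycle representing the corestriction of $f|_W$ to $K(G)W$, and put $n=[K(G)W:W]$. Since $K(G)$ acts trivially on $L_{\mathbb Q}(W)$, Fact 2.1 gives $F=nf$ on $W\cap\ker(\theta)$. Evaluating at a power of $x$ lying in $W$, we obtain $F(x)=nf(x)\neq0$. The restriction of $F$ to $K(G)$ is the required homomorphism.

It follows that the common kernel $O$ of all homomorphisms $K(G)\to\mathbb Z_p$ is a pro-$p'$ group. As $K(G)/O$ is an abelian pro-$p$ group, $O=O_{p'}(K(G))$ and $K(G)=(P\cap K(G))\,O$. Moreover, $P\cap K(G)$ is abelian, normal in $P$, and contained in $\ker(\theta)$. By Lemma 4.1 and the first paragraph, it equals $\mathrm Z_\theta(P)$. ∎

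**Proposition 4.3.** *Let $G$ be pro-$p$. If $G$ is $\theta$-abelian, then $\widetilde K(G)=G$. Otherwise $\widetilde K(G)=\mathrm Z_\theta(G)$.*

*Proof.* Let $W$ be open and normal, let $f$ be a cocycle on $W$, and let $g\in G$. The cocycle $f'=g\cdot f-f$ vanishes on $W\cap\mathrm Z_\theta(G)$. By Fact 2.1, this proves the first assertion.

Suppose that some $s\in\widetilde K(G)$ has $\theta(s)\neq1$. For $x\in W\cap\ker(\theta)$, the commutator $sxs^{-1}x^{-1}$ lies in $W\cap K(G)=W\cap\mathrm Z_\theta(G)$. Since $s$ fixes the class of $f'$ modulo torsion, Fact 2.1 gives
$$0=f'(sxs^{-1}x^{-1})=(\theta(s)-1)f'(x).$$
So the class of $f'$ is torsion. As $g$, $f$ and $W$ were arbitrary, $\widetilde K(G)=G$. Then $\ker(\theta)=K(G)=\mathrm Z_\theta(G)$, and $G$ is $\theta$-abelian.

Hence, if $G$ is not $\theta$-abelian, $\widetilde K(G)=K(G)=\mathrm Z_\theta(G)$. ∎

### 4.3. Lifting from the Frattini quotient

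Let $G$ be pro-$p$. For an open subgroup $U$, let $B(U)\subseteq H(U)$ be the subspace consisting of $0$ and the non-rigid classes. Let $T(U)\subseteq U/\Phi(U)$ be its annihilator. Thus $z\in T(U)$ if, and only if, every $t$ with $t(z)\neq0$ is rigid.

**Proposition 4.4.** *Every element of $T(G)$ is represented by an element of $\widetilde K(G)$.*

*Proof.* By Corollary 3.2(a), an inclusion $U'\subseteq U$ of open subgroups maps $T(U')$ into $T(U)$. For a closed subgroup $S$ we may therefore define
$$\widehat T(S)=\varprojlim_{U\supseteq S}T(U)\subseteq S/\Phi(S),$$
where $U$ runs over the open subgroups containing $S$.

*Step 1: if $z\in\widehat T(S)$ and $0\neq c\in H(S)$ satisfy $c(z)=0$, then $z$ lifts to $\widehat T(\ker c)$.*

Assume first that $S$ is open, and put $E=\ker(c)$. If $t(z)\neq0$, then all the classes $t+\lambda c$ are rigid. So $t|_E$ is rigid, by Corollary 3.2(b). Hence $z$, viewed as a functional on $\operatorname{res}H(S)\simeq H(S)/\langle c\rangle$, vanishes on $B(E)\cap\operatorname{res}H(S)$. Since $B(E)$ is a subspace, $z$ extends to a functional on $H(E)$ vanishing on $B(E)$.

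In general, extend $c$ to an open subgroup $U_0\supseteq S$. For each open $U$ with $S\subseteq U\subseteq U_0$, the lifts to $T(\ker(c|_U))$ of the image of $z$ form a non-empty compact set. These sets form an inverse system. The groups $\ker(c|_U)$ are cofinal among the open subgroups containing $\ker(c|_S)$, so a point of the inverse limit is the required lift.

*Step 2: choice of a representative.* Fix $0\neq z\in T(G)$. Consider the pairs $(S,z_S)$ in which $z_S\in\widehat T(S)$ maps to $z$, ordered by compatible inclusion. The construction $\widehat T$ turns descending intersections into inverse limits. So Zorn's lemma gives a minimal pair.

By Step 1, $H(S)$ is one-dimensional for a minimal pair. Let $s$ be a generator of $S$ representing $z_S$. Then
$$\text{for each open }U\ni s,\text{ every }t\in H(U)\text{ with }t(s)\neq0\text{ is rigid.}\tag{4.1}$$

*Step 3: $s\in\widetilde K(G)$.* Let $W$ be open and normal, and let $p^k$ be the order of $sW$. Put $U_i=\langle s^{p^i}\rangle W$. For $i<k$ choose $t_i\in H(U_i)$ with kernel $U_{i+1}$.

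The class $t_0$ is rigid by (4.1). For $i+1<k$, the class $t_{i+1}$ is non-zero on $s^{p^{i+1}}\in\Phi(U_i)$, so it is not restricted from $U_i$. By Corollary 3.2(c) and induction, all the $t_i$ are rigid. Proposition 3.1 then gives
$$L_{\mathbb Q}(U_0)=L_{\mathbb Q}(U_1)=\dots=L_{\mathbb Q}(W).$$
So $s$ acts trivially on $L_{\mathbb Q}(W)$. ∎

*Proof of Theorem 1.1(b).* If $t$ is non-zero on $\widetilde K(G)$, then $t$ is rigid by Proposition 3.1(iii). Conversely, let $t$ be rigid. By part (a), $t(z)\neq0$ for some $z\in T(G)$. By Proposition 4.4, $t$ is non-zero on $\widetilde K(G)$. Proposition 4.3 completes the proof. ∎

Note that, when $G$ is not $\theta$-abelian, $T(G)$ is exactly the image of $\mathrm Z_\theta(G)$ in $G/\Phi(G)$.

*Proof of Corollary 1.2.* For $z\in\mathrm Z_\theta(G)$ and $g\in G$ one has $gzg^{-1}z^{-1}=z^{\theta(g)-1}\in G_{(3)}$, using $(*)$ if $p=2$.

Conversely, let $z$ be central modulo $G_{(3)}$, and let $t\neq0$ be non-rigid. Choose $y\in\operatorname{ann}(t)\smallsetminus\langle t\rangle$. Since $t\cup y=0$, the pair $(t,y)$ lifts to an epimorphism from $G$ onto the group of upper unitriangular $3\times3$ matrices over $\mathbb F_p$. This epimorphism kills $G_{(3)}$, so it sends $z$ to the center. Hence $t(z)=0$. Thus $z\Phi(G)\in T(G)$, which is the image of $\mathrm Z_\theta(G)$. ∎

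**Remark 4.5.** It is not enough to impose the lifting property on $G$ alone. Let $F$ be the free pro-$p$ group on $x,y,z$. Let $G=F\rtimes\mathbb Z_p$, where a generator fixes $y$ and $z$ and sends $x$ to $x[[y,z],z]$. Then $G^{\rm ab}\simeq\mathbb Z_p^4$, and $G$ has the same cup product as $F\times\mathbb Z_p$. So $G$ has a rigid class. However, no non-trivial power of the automorphism is inner, and therefore the center of $G$ is trivial.

## 5. Split extensions and Sylow subgroups

### 5.1. The converse of Wadsworth's theorem

*Proof of Theorem 1.3.* The tensor decomposition shows that $\operatorname{ann}(v)=\langle v\rangle$ for every $0\neq v\in V$. It also shows that the kernel of restriction to $C$ is $V$ in degree one and $V\cup H(G)$ in degree two. The implication (i)⇒(ii) is clear, since $Z\subseteq\ker(\theta)$.

Suppose first that $(*)$ fails. Then $p=2$, and $\theta$ modulo $4$ defines a class $0\ne\varepsilon\in H(G)$. The obstruction to lifting $a\in H(G)$ to $\mathbb Z_2(1)/4$ is $a\cup a+\varepsilon\cup a$. Hence $a\cup a=\varepsilon\cup a$ for all $a$.

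Taking $a\in V$ gives $V=\langle\varepsilon\rangle$. For $a\in\mathbf A_1$ the two sides lie in different summands of the tensor product, so $a=0$. Therefore $G$ is procyclic and $C=\{1\}$. Both (i) and (ii) fail, in accordance with the statement.

Now assume $(*)$, and consider the evaluation map
$$e\colon\mathrm Z_\theta(G)\longrightarrow V^*.$$
If $G$ is not $\theta$-abelian, $e$ is surjective by Theorem 1.1(b). If $G$ is $\theta$-abelian and (ii) holds, then $G=\mathrm Z_\theta(G)\,C$, and $e$ is again surjective. It remains to deduce (i) from the surjectivity of $e$.

The group $\mathrm Z_\theta(G)$ is a torsion free abelian pro-$p$ group, hence free abelian. So it has a closed direct factor $Z$ for which $e$ induces an isomorphism $Z/Z^p\simeq V^*$. This subgroup is normal in $G$. The multiplication map
$$\phi\colon Z\rtimes C\longrightarrow G$$
induces an isomorphism on $H^1(\,\cdot\,,\mathbb F_p)$. We show that it is injective on $H^2(\,\cdot\,,\mathbb F_p)$.

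Let $A'\subseteq H(G)$ be the space of classes vanishing on $Z$, so that $H(G)=A'\oplus V$. A class $\xi\in H^2(G,\mathbb F_p)$ killed by $\phi^*$ vanishes on $C$. It can therefore be written as
$$\xi=\omega+\sum_ia_i\cup v_i,$$
with $\omega\in\Lambda_2(V)$, $a_i\in A'$, and linearly independent $v_i\in V$. Restriction to $Z$ gives $\omega=0$.

If some $a_i$ is non-zero, there are $g\in C$ and $z\in Z$ with $\sum_ia_i(g)v_i(z)\neq0$. The group $\langle z\rangle\rtimes\langle g\rangle$ is a Demuškin group of rank two, so its cup product is non-degenerate. Thus $\phi^*\xi$ is non-zero on this group, a contradiction. Hence $\xi=0$.

By the five-term exact sequence, $\phi$ is an isomorphism. Finally, $Z$ is isolated because $G/Z\simeq C$ is torsion free. ∎

### 5.2. Sylow subgroups

*Proof of Theorem 1.4.* One has $O_{p'}(K(G))\subseteq O_{p'}(G)$. So Proposition 4.2 gives
$$\mathrm Z_\theta(P)\,O_{p'}(G)=K(G)\,O_{p'}(G),$$
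which is normal in $G$. This also proves (ii)⇒(iii).

Assume from now on that $P$ is not procyclic. Since $\theta(P)$ is procyclic, $P\cap\ker(\theta)\neq\{1\}$.

(iii)⇒(ii). The group $P$ maps isomorphically onto a Sylow subgroup of $G/O_{p'}(G)$. So it has an abelian normal subgroup $A\neq\{1\}$. If $A\cap\ker(\theta)\neq\{1\}$, Lemma 4.1 gives (ii). Otherwise $A$ is central, because $[A,P]\subseteq A\cap\ker(\theta)$. Choose $1\neq g\in A$ and $1\neq h\in P\cap\ker(\theta)$. Lemma 4.1 gives $h=h^{\theta(g)}$ with $\theta(g)\neq1$, which is impossible in a torsion free group.

(ii)⇒(i). Choose $1\neq s\in\mathrm Z_\theta(P)$ and an open normal subgroup $W$ of $P$ with $s\notin W$. The group $\langle s\rangle W$ has a class $t$ with $t(s)\neq0$. This class is rigid by Theorem 1.1(b).

(i)⇒(ii). Let $U\subseteq P$ be an open subgroup with a rigid class. As $P$ is torsion free, $U\cap\ker(\theta)\neq\{1\}$. So $\mathrm Z_\theta(U)\neq\{1\}$ in both cases of Theorem 1.1(b). By Proposition 4.2,
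$$\mathrm Z_\theta(U)=K(U)\subseteq K(P)=\mathrm Z_\theta(P).\qquad∎$$

For fields, valuations also detect pairs of elements which commute modulo $G_{(3)}$ without being central (cf. [3], [15]). Our argument needs a rigid class and does not cover this case.

**Question 5.1.** Let $(G,\theta)$ be a 1-cyclotomic pro-$p$ group satisfying $(*)$. Suppose that $g,h\in G$ are independent modulo $\Phi(G)$ and commute modulo $G_{(3)}$. Are they congruent modulo $\Phi(G)$ to generators of a $\theta$-abelian subgroup?
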